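\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lh}{\mathscr L_h}
\newcommand{\Hol}{\mathcal O}
\newcommand{\V}{\mathcal V}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[WKB expansions in a magnetic well]{A short proof of the WKB expansion\\ in a two-dimensional magnetic well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bonthonneau and Raymond on WKB quasimodes for the magnetic Laplacian at a non-degenerate minimum of an analytic magnetic field. An exact operator identity and a change of unknown turn the two interlocking families of singular transport equations into one regular perturbation problem. Each order is solved by a division. The new recursion loses only one derivative per step, so it also gives factorial bounds and an exponentially small remainder.
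\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a real-valued analytic function on a neighborhood $\Omega$ of $0\in\R^2$, with
\[
B(x)=b_0+\alpha x_1^2+\gamma x_2^2+O(|x|^3),\qquad b_0,\alpha,\gamma>0 .
\]
As in \cite{BR}, we consider $\Lh=(-ih\nabla-\mathbf A)^2$ in a gauge $\mathbf A=(-\partial_{x_2}\varphi,\partial_{x_1}\varphi)$, where $\varphi$ is real-valued and analytic, and
\[
\Delta\varphi=B,\qquad \varphi(x)=\tfrac{b_0}{4}|x|^2+O(|x|^3).
\]

\begin{theorem}[Bonthonneau--Raymond \cite{BR}]\label{main}
There are a neighborhood $\V\subset\Omega$ of $0$ and an analytic function $S$ on $\V$, with
\begin{equation}\label{ReS}
\Re S(x)=\frac{b_0}{2}\,\frac{\sqrt\alpha\,x_1^2+\sqrt\gamma\,x_2^2}{\sqrt\alpha+\sqrt\gamma}+O(|x|^3),
\end{equation}
such that the following holds. For each integer $\ell\ge0$ there are analytic functions $(a_j)_{j\geq0}$ on $\V$ and real numbers $(\mu_j)_{j\ge0}$, with
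\begin{equation}\label{mu}
\mu_0=b_0,\qquad \mu_1=2\ell\,\frac{\sqrt{\alpha\gamma}}{b_0}+\frac{(\sqrt\alpha+\sqrt\gamma)^2}{2b_0},
\end{equation}
such that for every $J\ge0$, uniformly on $\V$,
\[
R_J:=e^{S/h}\Big(\Lh-h\sum_{j=0}^J\mu_jh^j\Big)\Big(e^{-S/h}\sum_{j=0}^Ja_jh^j\Big)=O(h^{J+2}).
\]
Moreover, $a_0$ is $(x_1+ix_2)^\ell$ times a nowhere vanishing function.
\end{theorem}

\subsection*{Earlier work}
The eigenvalue asymptotics with coefficients \eqref{mu} are due to Helffer and Kordyukov \cite{HK}. Raymond and V\~u Ng\d{o}c \cite{RV} recovered them by a Birkhoff normal form. Theorem~\ref{main} was proved in \cite{BR}. In \cite{GNRV} the same scheme is carried out in formal power series, which covers smooth fields on surfaces up to errors that are flat at the well. The WKB-like states of \cite{FGMR} are different objects, built in microlocal variables from a pseudodifferential parametrix. The simplest proof of Theorem~\ref{main} that we know in the literature is the original one.

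That proof complexifies $z$ and $\bar z$ and rests on a solvability theory for singular equations $(V\partial+F)u=G$. The theory is applied in each of the two variables, in both the homogeneous and the inhomogeneous case. The induction is staggered: the equation for $a_j$ leaves a function of $z$ undetermined, and this function is found from a second singular equation, the compatibility condition for $a_{j+1}$. The value of $\mu_1$ comes from computing second derivatives of an integrating factor.

\subsection*{What is new}
From \cite{BR} we keep the complexification and the phase, which is built from a complex curve on which $B=b_0$ (Step~1 below). We replace the analysis of the transport equations by two observations.
\begin{enumerate}
\item A factorization $B-b_0=vc$ gives the exact identity \eqref{key}. It displays the operator governing the order $h^2$ as a \emph{first-order} operator, and $\mu_1$ is read off the linear part of $c$.
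\item Writing the unknown as $y(z)+hY(z,\bar z)$ puts both terms of \eqref{key} at the same order in $h$. What remains is one ordinary recursion, in which each step determines all its unknowns by a division.
\end{enumerate}
Thus the solvability theory, the staggered induction and the second-derivative computations all disappear. The construction uses only the implicit function theorem, primitives, and the formula $(z\partial_z-\ell)z^n=(n-\ell)z^n$. We also prove two parts of the statement that the arXiv version of \cite{BR} leaves implicit: all the $a_j$ are defined on one neighborhood, and all the $\mu_j$ are real.

Formula \eqref{AC} is the classical factorization used by Aharonov and Casher \cite{AC}. The change of unknown is in the spirit of degenerate perturbation theory \cite[Ch.~II]{K}.

Section~\ref{proof} contains the whole proof of Theorem~\ref{main}. Section~\ref{extra}, which is not needed for it, shows that the same recursion gives the following sharper result. We have not found it in the literature; see \cite{D} for an analogue for Toeplitz operators.

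\begin{theorem}\label{exp}
For each $\ell$ there are $K,\delta>0$ such that the coefficients constructed below satisfy $|\mu_j|+\sup_\V|a_j|\le K^{j+1}j!$ for all $j$. For $J=\lfloor\delta/h\rfloor$ one has $R_J=O(e^{-\delta/h})$ uniformly on $\V$.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proof}

Put $z=x_1+ix_2$ and $w=x_1-ix_2$, and regard analytic functions near $0\in\R^2$ as holomorphic functions of $(z,w)$ near $0\in\C^2$. Subscripts $z,w$ denote partial derivatives, and $O_k$ denotes terms of degree at least $k$. We have $\Delta=4\partial_z\partial_w$, $\operatorname{div}\mathbf A=0$, $|\mathbf A|^2=4\varphi_z\varphi_w$ and $\mathbf A\cdot\nabla=2i(\varphi_w\partial_z-\varphi_z\partial_w)$. Hence
\begin{equation}\label{AC}
\Lh=4(\varphi_z-h\partial_z)(\varphi_w+h\partial_w)+hB .
\end{equation}

\subsection*{Step 1. The phase, and the factorization of $B-b_0$}
Let
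\[
s=\frac{\sqrt\alpha+\sqrt\gamma}{2},\qquad \kappa=\frac{\sqrt\gamma-\sqrt\alpha}{\sqrt\gamma+\sqrt\alpha}\in(-1,1).
\]
Then $s(z-\kappa w)=\sqrt\alpha\,x_1+i\sqrt\gamma\,x_2$, so
\begin{equation}\label{quad}
B-b_0=s^2(w-\kappa z)(z-\kappa w)+O_3 .
\end{equation}
At $z=0$ the holomorphic function $z^{-2}(B(z,\tau z)-b_0)$ equals $s^2(\tau-\kappa)(1-\kappa\tau)$, which has a simple zero at $\tau=\kappa$. The implicit function theorem gives a holomorphic function $\omega(z)=z\tau(z)=\kappa z+O_2$ such that $B=b_0$ on the curve
\[
\Gamma=\{t=0\},\qquad t:=w-\omega(z).
\]
We view restrictions to $\Gamma$ as functions of $z$. Define $f(z)$ by $f'=-2\varphi_z|_\Gamma$ and $f(0)=0$, and put
\[
S=\varphi+f,\qquad v=8\varphi_z+4f' .
\]
Since $\varphi=\frac{b_0}4zw+O_3$, we get $S=\frac{b_0}{4}(zw-\kappa z^2)+O_3$, which gives \eqref{ReS}.

The function $v=2b_0(w-\kappa z)+O_2$ vanishes on $\Gamma$, so $v/t$ is holomorphic and non-zero at the origin. Therefore $v$ divides $B-b_0$, and \eqref{quad} gives
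\[
B-b_0=vc,\qquad c=\frac{s^2}{2b_0}(z-\kappa w)+O_2 .
\]
In particular $4c|_\Gamma=zE(z)$ with $E$ holomorphic, and
\begin{equation}\label{numbers}
E(0)=\frac{2s^2(1-\kappa^2)}{b_0}=\frac{2\sqrt{\alpha\gamma}}{b_0},\qquad 4c_z(0)=\frac{(\sqrt\alpha+\sqrt\gamma)^2}{2b_0}.
\end{equation}

Fix $r\in(0,1)$ so small that all these functions are holomorphic on $U=\{|z|<r,\ |t|<r\}$, and that $v/t$ and $E$ have no zeros there. This set is a bidisc in the coordinates $(z,t)$, and it will not be shrunk again. Let $\Hol$ be the space of holomorphic functions on $U$. Note that
\begin{equation}\label{div}
\text{if $G\in\Hol$ vanishes on $\Gamma$, then $G=v\,\partial_wY$ with }\ Y=\int_{\omega(z)}^w\frac Gv(z,w')\,dw'\in\Hol .
\end{equation}

\subsection*{Step 2. An exact identity}
By \eqref{AC},
\begin{equation}\label{conj}
e^{S/h}\Lh e^{-S/h}=h(v-4h\partial_z)\partial_w+hvc+hb_0 .
\end{equation}
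Take $g\in\Hol$ with $g_w=c$ and $g(0)=0$, and conjugate once more by $e^{-g}$. This replaces $\partial_w$ by $\partial_w-c$, and $4\partial_z$ by $D:=4(\partial_z-g_z)$. The term $hvc$ cancels. With $\mu_0,\mu_1$ as in \eqref{mu}, we obtain
\begin{equation}\label{key}
\boxed{\ e^{S/h+g}\,(\Lh-h\mu_0-h^2\mu_1)\,e^{-S/h-g}=h(v-hD)\partial_w+h^2N,\ }
\end{equation}
where
\[
Nu:=D(cu)-\mu_1u=4c\,u_z+(4c_z-4cg_z-\mu_1)u .
\]

We are still free to add to $g$ a function of $z$ vanishing at $0$, that is, to prescribe $g_z|_\Gamma$. We choose
\[
g_z|_\Gamma=\frac{4c_z|_\Gamma+\ell E-\mu_1}{zE}.
\]
This is holomorphic for $|z|<r$, because \eqref{mu} and \eqref{numbers} say exactly that the numerator vanishes at $z=0$. For every function $y$ of $z$ alone we then have
\begin{equation}\label{euler}
(Ny)|_\Gamma=E\,(zy'-\ell y).
\end{equation}

\subsection*{Step 3. Division}

\begin{lemma*}
Every $F\in\Hol$ can be written as $F=v\,\partial_wY+Ny-\nu z^\ell$, where $\nu\in\C$, $y,Y\in\Hol$, and $y$ depends only on $z$.
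\end{lemma*}

\begin{proof}
Expand $(F|_\Gamma+\nu z^\ell)/E=\sum_n d_nz^n$ on $|z|<r$. The number $\nu$ contributes $\nu/E(0)$ to $d_\ell$, so we can choose it to make $d_\ell=0$. The series
\[
y=\sum_{n\ne\ell}\frac{d_n}{n-\ell}\,z^n
\]
converges on the same disc. By \eqref{euler}, $F+\nu z^\ell-Ny$ vanishes on $\Gamma$. Now apply \eqref{div}.
\end{proof}

\subsection*{Step 4. The recursion}
We seek the amplitude as a formal series $\sum_j a_jh^j=e^{-g}u$, with
\[
u=y+hY,\qquad y=\sum_{j\ge0}y_j(z)h^j,\qquad Y=\sum_{j\ge0}Y_j(z,w)h^j .
\]
The coefficients of $u$ are $u_0=y_0$ and $u_j=y_j+Y_{j-1}$ for $j\geq1$. Since $\partial_wu=h\,\partial_wY$, both terms on the right of \eqref{key} now carry a factor $h^2$. After division by $h^2$, the eigenvalue equation with eigenvalue $h\sum_j\mu_jh^j$ becomes
\begin{equation}\label{regular}
v\,\partial_wY+Ny=h\,(D\partial_w-N)Y+(\mu_2h+\mu_3h^2+\cdots)\,u .
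\end{equation}
Take $y_0=z^\ell$. By \eqref{euler}, $Ny_0$ vanishes on $\Gamma$, so \eqref{div} gives $Y_0$ with $v\,\partial_wY_0+Ny_0=0$. This is \eqref{regular} at order $h^0$. At order $h^j$, for $j\ge1$, equation \eqref{regular} reads
\begin{equation}\label{rec}
v\,\partial_wY_j+Ny_j-\mu_{j+1}z^\ell=(D\partial_w-N)Y_{j-1}+\sum_{k=1}^{j-1}\mu_{k+1}u_{j-k}.
\end{equation}
The right side is known from the previous steps, so the Lemma provides $y_j,Y_j\in\Hol$ and $\mu_{j+1}\in\C$. This solves \eqref{regular}, with $a_j=e^{-g}u_j\in\Hol$ and $a_0=z^\ell e^{-g}$.

Let $\V\subset\Omega$ be a disc centered at $0$, so small that $\overline\V$ lies in $U$ (via $w=\bar z$) and that $\Re S\ge\varepsilon|x|^2$ on $\V$ for some $\varepsilon>0$. By \eqref{conj}, $R_J$ is a polynomial in $h$. The formal equation cancels its terms of degree at most $J+1$, leaving
\begin{equation}\label{rem}
R_J=-h^{J+2}\Delta a_J-\sum_{j,k\le J<j+k}h^{j+k+1}\mu_ka_j .
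\end{equation}
This is $O(h^{J+2})$ uniformly on $\V$.

\subsection*{Step 5. The $\mu_j$ are real}
This is the usual quasimode argument. Take $\chi\in C_c^\infty(\V)$ equal to $1$ near $0$, and put
\[
a=\sum_{j\le J}a_jh^j,\qquad \lambda=h\sum_{j\le J}\mu_jh^j,\qquad \psi=\chi e^{-S/h}a .
\]
The terms containing derivatives of $\chi$ are exponentially small, so $\|(\Lh-\lambda)\psi\|_{L^2}=O(h^{J+2})$.

The Taylor coefficient of $z^\ell w^0$ in $a$ is $1+O(h)$. Hence the $\ell$-th Fourier coefficient of $a$ on the circle $|x|=\rho$ is $\rho^\ell(1+O(h+\rho^2))$. Integrating over $|x|\le\sqrt h$, where $S/h$ is bounded, gives $\|\psi\|_{L^2}\ge C^{-1}h^{(\ell+1)/2}$ for small $h$. Since $\langle\Lh\psi,\psi\rangle$ is real,
\[
|\Im\lambda|\le\frac{\|(\Lh-\lambda)\psi\|_{L^2}}{\|\psi\|_{L^2}}=O\big(h^{J+(3-\ell)/2}\big).
\]
If $\mu_j$ were the first non-real coefficient, taking $J=j+\ell$ would give $h^{j+1}\Im\mu_j=O(h^{j+3/2})$, a contradiction. Theorem~\ref{main} is proved. \qed

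\section{A by-product: proof of Theorem \ref{exp}}\label{extra}

The Lemma loses no derivative, and the right side of \eqref{rec} contains only first derivatives of the pair $(Y_{j-1},\partial_wY_{j-1})$. So the classical method of Nagumo's weighted norms \cite{N} and Cauchy majorants applies.

Choose $0<r_0<r_1<r$ with $\overline\V\subset\{|z|<r_0,\ |t|<r_0\}$. For $F=\sum F_{mn}z^mt^n\in\Hol$ and $r_0\le\rho\le r_1$, put $\|F\|_\rho=\sum|F_{mn}|\rho^{m+n}$. These norms are finite and submultiplicative. Below, $C$ denotes constants independent of $F$, $j$, $\rho$ and $\rho'$.

For $\rho<\rho'$ we have $n\rho^{n-1}(\rho'-\rho)\le(\rho')^n$. In the coordinates $(z,t)$, both $D$ and $N$ are first-order operators with coefficients in $\Hol$. Therefore
\[
\|DF\|_\rho+\|NF\|_\rho\le \frac{C}{\rho'-\rho}\,\|F\|_{\rho'} .
\]
In the proof of the Lemma we have $|\nu|+\|y\|_\rho+\|y'\|_\rho\le C\|F\|_\rho$, because $n/|n-\ell|\le\ell+1$ for $n\ne\ell$. Hence $\|F+\nu z^\ell-Ny\|_\rho\le C\|F\|_\rho$. In \eqref{div} we divide by $t$, multiply by $t/v\in\Hol$, and integrate in $t$. These operations are bounded uniformly in $\rho$, so also $\|Y\|_\rho+\|\partial_wY\|_\rho\le C\|F\|_\rho$.

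Set $M_j(\rho)=|\mu_{j+1}|+\|y_j\|_\rho+\|Y_j\|_\rho+\|\partial_wY_j\|_\rho$. For $j\ge1$, these bounds and \eqref{rec} give
\[
M_j(\rho)\le C\Big(\frac{M_{j-1}(\rho')}{\rho'-\rho}+\sum_{k=1}^{j-1}M_k(\rho)\big(M_{j-k}(\rho)+M_{j-k-1}(\rho)\big)\Big).
\]
Let $m_j=\sup_{r_0\le\rho<r_1}(r_1-\rho)^jM_j(\rho)/j!$, so that $m_0<\infty$. Take $\rho'=\rho+(r_1-\rho)/(j+1)$. Using $(1+1/j)^j\le3$, $k!\,(j-k)!\le j!$ and $r_1-\rho\le1$, we obtain
\[
m_j\le C\Big(3m_{j-1}+\sum_{k=1}^{j-1}m_k(m_{j-k}+m_{j-k-1})\Big).
\]
By the implicit function theorem, the equation
\[
G=C\big(3T(m_0+G)+G^2+TG(m_0+G)\big)
\]
has a holomorphic solution $G(T)$ near $0$ with $G(0)=0$. The Taylor coefficients of $m_0+G$ satisfy the last recursion with equality, so they dominate the $m_j$. Thus $m_j$ grows at most geometrically. Taking $\rho=r_0$, and using Cauchy's inequalities for $\Delta a_j$, we find $K$ such that
\[
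|\mu_j|+\sup_\V|a_j|+\sup_\V|\Delta a_j|\le K^{j+1}j!\qquad(j\ge0).
\]

Finally, let $\delta=1/(eK)$ and $J=\lfloor\delta/h\rfloor$. For $j\le J$ we have $(hK)^jj!\le e^{-j}$. For each $n>J$, the sum in \eqref{rem} has at most $J$ terms with $j+k=n$. Since $hJ\le\delta$,
\[
\sup_\V|R_J|\le h^2Ke^{-J}+hJK^2\sum_{n>J}e^{-n}=O(e^{-\delta/h}).
\]
This proves Theorem~\ref{exp}. \qed

\begin{thebibliography}{9}

\bibitem{AC} Y.~Aharonov and A.~Casher, \emph{Ground state of a spin-$1/2$ charged particle in a two-dimensional magnetic field}, Phys. Rev. A \textbf{19} (1979), 2461--2462.

\bibitem{BR} Y.~Bonthonneau and N.~Raymond, \emph{WKB constructions in bidimensional magnetic wells}, Math. Res. Lett. \textbf{27} (2020); arXiv:1711.04475.

\bibitem{D} A.~Deleporte, \emph{WKB eigenmode construction for analytic Toeplitz operators}, arXiv:1901.07215.

\bibitem{FGMR} S.~Fournais, Y.~Guedes Bonthonneau, L.~Morin and N.~Raymond, \emph{Tunneling between magnetic wells in two dimensions}, arXiv:2502.17290.

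\bibitem{GNRV} Y.~Guedes Bonthonneau, T.~Nguyen Duc, N.~Raymond and S.~V\~u Ng\d{o}c, \emph{Magnetic WKB constructions on surfaces}, Rev. Math. Phys. \textbf{33} (2021); arXiv:2003.00985.

\bibitem{HK} B.~Helffer and Y.~A.~Kordyukov, \emph{Semiclassical spectral asymptotics for a two-dimensional magnetic Schr\"odinger operator: the case of discrete wells}, Contemp. Math. \textbf{535} (2011), 55--78.

\bibitem{K} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{N} M.~Nagumo, \emph{\"Uber das Anfangswertproblem partieller Differentialgleichungen}, Japan. J. Math. \textbf{18} (1942), 41--47.

\bibitem{RV} N.~Raymond and S.~V\~u Ng\d{o}c, \emph{Geometry and spectrum in 2D magnetic wells}, Ann. Inst. Fourier \textbf{65} (2015), 137--169.

\end{thebibliography}

\end{document}
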